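\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\e}{\varepsilon}
\newcommand{\slit}{\widehat{G}}
\newcommand{\cost}[2]{\lVert #1\rVert_{#2}}

\title{Dynamic distance oracle for the $1/\infty$ weighted region problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest-path distances in the plane amidst polygonal obstacles that
are inserted and deleted over time. We give a data structure that stores up to
$n$ non-crossing obstacle edges with $O(\log n)$-bit coordinates, and that
reports a $(1+\e)$-approximation of the obstacle-avoiding distance between two
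query points. Each insertion, deletion and query takes $n^{o(1)}$ amortised
time whenever $1/\e=n^{o(1)}$, and the size is $n^{1+o(1)}$. The obstacles may
be arbitrarily long, thin and non-convex, and the free space may have any
number of holes. The answers are correct with high probability against an
oblivious adversary. We also show that zero-cost regions behave differently.
For them, a dynamic data structure with any polynomial approximation factor
solves Hopcroft's problem with $O(n)$ operations.
\end{abstract}

\section{Introduction}
In the Weighted Region Problem~\cite{MP91}, every face of a planar subdivision
charges a price per unit of length, and one looks for the cheapest path between
two points. The case of weights in $\{0,1,\infty\}$ was introduced by Gewali et
al.~\cite{GMMN88}. Faces of weight $0$ are called $0$-regions, and faces of
weight $\infty$ are called obstacles. With weights $1$ and $\infty$ alone, we
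obtain the classical Euclidean shortest path problem in a polygonal domain.

Gudmundsson, Huang, van Renssen and Wong~\cite{GHRW24} showed how to store
convex $0$-regions and obstacles in a sparse graph that preserves distances up
to a factor of $1+\e$. Their data structure is static, and a query runs
Dijkstra's algorithm on the whole graph. One would like a data structure in
which neither a query nor a change of the environment has to look at more than
a tiny portion of the input.

Sparse graphs alone cannot provide this. Place two rows of $n$ points at
distance $1$ from each other, with a spacing of $10$ within each row. Any
network of stretch less than $2$, with or without Steiner points, contains $n$
disjoint paths between the rows. A single long obstacle between the rows
destroys all of them, and its deletion forces us to restore them. We show that
obstacles can nevertheless be updated in subpolynomial time.

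\subsection{Related work}
Amidst static obstacles with $n$ vertices, a shortest path can be found in
$O(n\log n)$ time~\cite{HS99}. Thorup~\cite{Tho07} used Clarkson's cone
graph~\cite{Cla87} to obtain a $(1+\e)$-approximate distance oracle of
near-linear size. Van der Laan, Staals and Theunissen~\cite{LST26} achieved
$O(\e^{-2}\log n)$ query time on the real RAM, and they support nearest
neighbour queries among dynamic sites. In these results the obstacles do not
change.

For changing obstacles, Goodrich and Tamassia~\cite{GT97} support updates and
exact distance queries in $O(\log^2 n)$ time, provided that the subdivision
stays connected, so that no face has a hole. De Berg and Staals~\cite{BS25}
study nearest neighbours in a dynamic simple polygon. For domains with holes,
we are not aware of a published $(1+\e)$-approximate data structure in which
updates and queries both take sublinear time.

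More is known for planar graphs. The time per operation of a fully dynamic
$(1+\e)$-approximate distance oracle was reduced from
$\tilde O(n^{2/3})$~\cite{KS98} to $\tilde O(\sqrt n)$~\cite{ACG12}, and then
to $n^{o(1)}$ by Filtser, Goranci, Patel and Probst Gutenberg~\cite{FGPP24},
who made the emulators of Chang, Krauthgamer and Tan~\cite{CKT22} dynamic. The
example above shows why these bounds do not carry over to obstacles: one
geometric update can amount to $\Omega(n)$ graph updates.

\subsection{Our Contribution}
A \emph{grid point} is a point with integer coordinates in $[0,U]^2$, where
$U\ge2$. Let $S$ be a set of closed segments between grid points, any two of
which are disjoint or meet only in a common endpoint. Let $d(s,t)$ be the
infimum of the lengths of the paths from $s$ to $t$ that avoid $S$. A polygon
is inserted or deleted edge by edge. We use the real RAM with square roots, and
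logarithms are binary.

\begin{problem}\label{prob:main}
Given $0<\e<1$, maintain an initially empty set $S$ of at most $n$ segments
under insertions and deletions. On a query with two grid points $s$ and $t$
that lie on no segment, report a $(1+\e)$-approximation of $d(s,t)$.
\end{problem}

We use a randomly shifted quadtree of large degree. Every cell keeps a plane
graph that accounts only for the segments with an endpoint in the cell. The
other segments cross the cell as \emph{chords}. A chord is itself a shortest
path, so it separates its two sides without changing any distance within a
side. The task is therefore to cut a dynamic plane graph along many chords, and
to undo such cuts, while changing few edges. Two ideas make this possible.
First, we slit the graph in advance along a hierarchy of paths. This hardly
affects distances, and afterwards \emph{every} possible chord has a small edge
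cut. Second, each region between chords keeps a small private copy of the rest
of the graph. The copy may become outdated as a description of the graph, but
it stays correct as a description of the geometry. Thus an update does not
spread to all the regions whose paths it meets.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Let $\Lambda=\log(U/\e)$. There is a data structure for
Problem~\ref{prob:main} of size $O(nT)$ that processes every insertion,
deletion and query in amortised time
\[
  T=2^{O(\Lambda^{3/4}\log^{1/4}(\Lambda/\e))}.
\]
The answer to a query is never smaller than $d(s,t)$. For any fixed $c$, and
any sequence of operations chosen independently of the random bits, each answer
is at most $(1+\e)\,d(s,t)$ with probability at least $1-U^{-c}$. In
particular, $T=n^{o(1)}$ if $U=n^{O(1)}$ and $1/\e=n^{o(1)}$.
\end{restatable}

The data structure reports lengths, not paths. Section~\ref{sec:graph} builds
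the hierarchy of paths. It adapts known techniques: portals on shortest-path
separators~\cite{Tho04}, their use under edge failures~\cite{ACG12}, slicing
along separators~\cite{CKT22}, and chains of periodically rebuilt vertex
sparsifiers~\cite{CGHPS20,FGPP24}. We need sparsifiers that consist of actual
paths, like the static minors of Chang and Conroy~\cite{CC25}, and that also
change slowly, so we give a full proof. Section~\ref{sec:chords} contains the
two ideas above, and Section~\ref{sec:obstacles} proves
Theorem~\ref{thm:main}.

In Section~\ref{sec:zero} we give evidence that the theorem does not extend to
the $0$-regions of~\cite{GHRW24}. Hopcroft's problem asks whether any of $n$
given points lies on any of $n$ given lines. It can be solved in $O(n^{4/3})$
time~\cite{CZ22}, and partitioning algorithms need $\Omega(n^{4/3})$
time~\cite{Eri96}. We consider instances in which the points, and two points
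that specify each line, have integer coordinates bounded by $n^{O(1)}$.

\begin{restatable}{theorem}{zeroTheorem}\label{thm:zero}
Let $1\le\alpha\le n^{O(1)}$. Suppose that one can maintain $O(n)$ disjoint
segments of weight $0$ in a plane of weight $1$, on any grid of polynomial
size, under insertions, deletions and $\alpha$-approximate distance queries in
amortised time $T$. Then Hopcroft's problem can be solved in $O(nT+n\log n)$
time.
\end{restatable}

\section{Shortest paths in a dynamic plane graph}\label{sec:graph}
Our graphs are undirected and loopless, may have parallel edges, and have
maximum degree at most $6$. We write $|G|$ for the number of edges of a graph,
$d_G$ for its distances, and $|R|$ for the length of a walk $R$. A plane graph
is given by the cyclic order of the edges at each vertex. An \emph{update}
inserts or deletes an edge or an isolated vertex, and keeps the order of the
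other edges. Dynamic graphs start empty. When several updates are issued
together, the deletions come first, so every intermediate graph is a subgraph
of the old or of the new graph.

In Sections~\ref{sec:graph} and~\ref{sec:chords}, graphs have at most $N$
edges, and input lengths lie in $\{0\}\cup[1,W]$. We fix $0<\delta<1$ and set
\[
  q=\delta^{-1}\log(NW),\qquad \tau=2^{\sqrt{\log N\log q}}.
\]
We assume that $2\le q\le N$, so $q\le\tau$.

\subsection{Construction for a single piece}\label{sec:piece}
Let $P$ be a fixed planar graph with lengths in $\{0\}\cup[1,NW]$, whose
vertices are \emph{marked} one at a time, and let $0<\delta'<1$. We maintain a
set of \emph{links}. These are edge-disjoint simple paths in $P$ such that no
inner vertex of a link is marked or lies on another link.

Extend $P$ to a triangulated disk $\Delta_0$ with $O(|P|)$ triangles, degree
$O(1)$ and three boundary edges. To do so, connect the components, put a new
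cycle in each face, triangulate in a zigzag pattern, and remove one new
triangle. The new edges are \emph{dummy} edges of length $3N^2W$.

We split $\Delta_0$ recursively. Let $\Delta$ be a triangulated disk with
$t\ge2$ triangles, and take a shortest-path forest rooted at $\partial\Delta$.
The interior edges outside the forest are dual to a tree of maximum degree $3$
on the triangles. Hence one of them, $e=xy$, leaves at most $3t/4$ triangles on
each side. Let $\pi_x$ and $\pi_y$ be the forest paths from $x$ and $y$ to
$\partial\Delta$, and call their ends on $\partial\Delta$ their \emph{feet}.
Slicing $\Delta$ along the \emph{cut} $\pi_x\cup e\cup\pi_y$ gives two
triangulated disks, the children of $\Delta$. A common subpath of $\pi_x$ and
$\pi_y$ appears twice on the boundary of one child. The result is a tree of
depth $D=O(\log N)$ whose leaves are triangles. Every vertex or edge of a node
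is a \emph{copy} of one in each ancestor, and its \emph{image} is the one in
$\Delta_0$. A vertex of a node is marked if its image is.

\begin{observation}\label{obs:nodes}
\begin{enumerate}
\item[(a)] A vertex has $O(1)$ copies at each depth.
\item[(b)] The interior of a node $\Delta$ maps injectively to $\Delta_0$. Its
image avoids the cuts of the proper ancestors of $\Delta$, and the interiors of
all nodes that are neither ancestors nor descendants of $\Delta$. The image of
$\partial\Delta$ lies on $\partial\Delta_0$ and the cuts of the proper
ancestors.
\item[(c)] The vertices of $\partial\Delta$ are covered by $O(D)$ subpaths of
$\partial\Delta$, possibly trivial, that are shortest paths in $\Delta$.
\end{enumerate}
\end{observation}

Part~(a) holds because every copy uses a corner of a triangle, and (b) holds
because slicing duplicates only the cut. For (c), the boundary of a child
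consists of an arc of the parent's boundary, the edge $e$, and $O(1)$ subpaths
of $\pi_x$ and $\pi_y$. Slicing does not decrease distances, so shortest paths
remain shortest.

Let $\pi\in\{\pi_x,\pi_y\}$. The \emph{fixed anchors} of $\pi$ are its ends and
the vertex where $\pi_x$ and $\pi_y$ merge, if there is one. In addition, every
marked vertex $v$ of $\Delta$ defines an anchor of $\pi$, namely a vertex of
$\pi$ nearest to $v$ in $\Delta$. We take $v$ itself if $v\in\pi$. Put
$\eta=\delta'/(32D)$. The \emph{portals} of an anchor $a$ are $a$ and, for each
integer $i\ge0$ and each direction along $\pi$, the first vertex at distance at
least $(1+\eta)^i$ from $a$. An anchor has at most $g=O(\eta^{-1}\log(NW))$
portals. For every vertex $z$ of $\pi$,
\begin{equation}\label{eq:portal}
 \text{the subpath of $\pi$ from $z$ to $a$ contains a portal within distance
 $\eta\,d_\Delta(z,a)$ of $z$.}
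\end{equation}
Algorithm~\ref{alg:piece} defines the links. Ties are always broken in the same
way, and there are no links before the first vertex is marked.

\begin{algorithm}[tbh]
\caption{Construct the links of $P$}\label{alg:piece}
\begin{enumerate}
\item Call a vertex of $\Delta_0$ \emph{hot} if it is marked, or if it is the
image of a portal of an anchor defined by a marked vertex. A node is
\emph{open} if it contains a copy of a hot vertex. A \emph{frontier} node is a
child of an open node that is not itself open.
\item Create an \emph{item} for each edge of $\partial\Delta_0$. For each open
node other than a leaf, create the items $\pi_x$, $e$, and the part of $\pi_y$
from $y$ to the merge vertex, or to its foot if the paths are disjoint.
\item For each frontier node $\Delta$, start with $\Gamma=\partial\Delta$.
Consider the vertices of $\Delta$ that are copies of portals of fixed anchors
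of proper ancestors. For each pair of them in turn, add to $\Gamma$ a shortest
path in $\Delta$ with the fewest edges outside $\Gamma$. Each \emph{ear} of the
path, that is, each maximal subpath whose edges and inner vertices were not in
$\Gamma$, becomes an item.
\item Split the images of the items at the marked vertices and at the ends of
all items. The resulting paths that are not closed and have no dummy edge are
the links.
\end{enumerate}
\end{algorithm}

\subsubsection{Analysis}
By Observation~\ref{obs:nodes}(b), the images of the items have disjoint
relative interiors, so Step~4 produces valid links. In Step~3 there are
$O((Dg)^2)$ pairs, and all their vertices lie on $\partial\Delta$. Two ears of
a new path cannot start on the same earlier path, or on the same path from
Observation~\ref{obs:nodes}(c). Otherwise, following that path between the two
starting vertices would use fewer new edges at no extra length. So a frontier
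node has $O((Dg)^4)$ items, and they do not depend on the marks.

A new mark has $O(D)$ copies, creates $O(Dg)$ hot vertices, and opens $O(D^2g)$
nodes. Hence $O(D^6g^5)$ items appear or disappear. Apart from the edges of
$\partial\Delta_0$, these items run through the interiors of nodes that were
not open before. They are therefore split only at each other's ends and at the
new mark, and the number of links that change is of the same order. We can
afford to rerun Algorithm~\ref{alg:piece} after every mark.

\begin{lemma}\label{lem:recourse}
Marking a vertex changes $(\log(NW)/\delta')^{O(1)}$ links, and takes time
polynomial in this bound and in $|P|$.
\end{lemma}

\subsection{The quality of the path}
The links preserve distances even after edges between marked vertices are
deleted.

\begin{lemma}\label{lem:piece}
Let $H$ be the union of the links, and let $F$ be a set of edges of $P$ whose
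ends are all marked. Then $d_{H-F}(u,v)\le(1+\delta')\,d_{P-F}(u,v)$ for all
marked vertices $u$ and $v$.
\end{lemma}

\begin{proof}
Let $H'$ be the union of the images of the items. In a node, we also write $F$
for the copies of its edges. A vertex of a node is \emph{available} if it is
marked or is a copy of a portal of a proper ancestor. We prove the following by
induction on $k$.
\begin{quote}
Let $\Delta$ be an open or frontier node of height at most $k$, and let $R$ be
a walk in $\Delta-F$ between available vertices $u$ and $v$. Then $H'-F$
contains a walk between their images of length at most $(1+16\eta)^k|R|$.
\end{quote}
All edges of a leaf are on its boundary, so their images are in $H'$. A
frontier node contains no copy of a hot vertex, and hence no edge of $F$. Thus
Step~3 has added a shortest path between $u$ and $v$ that avoids $F$.

Now let $\Delta$ be open and not a leaf. The \emph{fragments} of $\pi_x$ are
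the components of $\pi_x-F$. The fragments of $\pi_y$ are the components of
$(\pi_y-V(\pi_x))-F$. The fragments are vertex-disjoint shortest paths, and
they cover the vertices of the cut. Follow $R$ from $u$. Whenever we meet a
fragment, we move along it to the last vertex of $R$ on that fragment. This
does not make $R$ longer, so we may assume that
\[
  R=R_0V_1R_1\cdots V_mR_m,
\]
where the $V_i$ are subpaths of distinct fragments, and no $R_i$ has an inner
vertex on the cut. Each $R_i$ has a copy in a child.

Let $z$ be an end of some $V_i$. We define a \emph{spur} from $z$ to a portal,
which is trivial if $z$ is a portal. Otherwise, consider the subpath of the cut
between the two portals next to $z$. It has no edge of $F$, since both ends of
such an edge would be anchors. Its inner vertices are interior to $\Delta$ and
have two cut edges each. Slicing therefore doubles this subpath, and each copy
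of $z$ lies on one of its two copies. The spur leads from $z$ to the nearer end
of the subpath, and it can be followed from either copy of $z$.

We bound the total length of the spurs. Fix $\pi\in\{\pi_x,\pi_y\}$, consider
in order the $V_i$ that lie in fragments of $\pi$, and let $z$ be an end of one
of them. Suppose that it is the first one. If $u\in\partial\Delta$, then the
foot of $\pi$ is within distance $d_\Delta(u,z)$ of $z$, because $\pi$ is a
shortest path to the boundary. If not, then $u$ is marked, and its anchor is
within distance $2d_\Delta(u,z)$ of $z$. For a later $V_i$, let $w$ be the last
vertex of the preceding one. Then $\pi$ has an edge of $F$, and so an anchor,
between $w$ and $z$. This anchor is within distance $d_\Delta(w,z)$ of $z$. In
each case $z$ has an anchor within twice the length of the portion of $R$ from
$u$, or from $w$, to the end of $V_i$. For fixed $\pi$ these portions do not
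overlap. There are two ends and two choices of $\pi$, so by~\eqref{eq:portal}
the spurs have total length at most $8\eta|R|$.

Insert every spur into $R$, once in each direction. Each $R_i$ with its spurs
has a copy in a child that avoids $F$ and has available ends, so the induction
hypothesis applies to it. Each $V_i$ with its spurs already maps to $H'-F$. The
total length is at most $(1+16\eta)^{k-1}(|R|+16\eta|R|)$, as claimed.

At the root the factor is $(1+16\eta)^D\le1+\delta'$. If $d_{P-F}(u,v)$ is
finite, then a shortest simple path in $H'-F$ has length at most $2N^2W$. It
has no dummy edge, and so it is a concatenation of links.
\end{proof}

\subsection{A chain of sparsifiers}
\begin{fact}[Frederickson~\cite{Fre87}]\label{fact:division}
For any integer $r\ge1$, the $m$ edges of a planar graph of bounded degree can
be partitioned in $O(m\log m)$ time into pieces with at most $r$ edges each, so
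that $O(m/\sqrt r)$ vertices belong to more than one piece.
\end{fact}

Let $G$ be a dynamic plane graph. Its vertices can be \emph{pinned} and
unpinned, and these operations also count as updates. Put
$L=\lceil\log N/\log\tau\rceil$, so that $q^L\le\tau^2$. Let
$\delta'=\delta/(2L)$, let $q_1=q^{O(1)}$ be the bound of
Lemma~\ref{lem:recourse}, and let $r=\lceil c_1q_1\tau\rceil^2$ for a large
constant $c_1$. The \emph{chain} of $G$ consists of graphs
$G=G_0,G_1,\dots,G_L$, maintained by Algorithm~\ref{alg:chain}. We call $G_L$
the \emph{top graph}.

\begin{algorithm}[tbh]
\caption{Maintain $G_{i+1}$ from $G_i$}\label{alg:chain}
The algorithm works in phases. Let $G_i$ have $m$ edges and $p'$ pinned
vertices when a phase starts.
\begin{enumerate}
\item Divide $G_i$ into pieces by Fact~\ref{fact:division}. Mark the pinned
vertices and the vertices shared by pieces. Run Algorithm~\ref{alg:piece} on
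each piece. The pieces stay fixed during the phase.
\item On each update to $G_i$, mark the vertices involved and update the links.
\item The graph $G_{i+1}$ contains the marked vertices of $G_i$, the edges of
$G_i$ inserted in this phase, and an edge of the same length for each link that
is not a deleted edge. It has the same pinned vertices as $G_i$. Pass all its
changes to the next level as updates.
\item After $\lfloor m/\sqrt r\rfloor+p'+1$ updates, clear the marks and start
a new phase.
\end{enumerate}
\end{algorithm}

A deleted edge has marked ends, so it cannot be a proper part of a link. Hence
a subdivision of $G_{i+1}$ is a subgraph of $G_i$, from which $G_{i+1}$
inherits its embedding. Every edge of $G_i$ thus stands for a simple path in
$G$. A \emph{strand} is the path of an edge of $G_L$, or of an edge of $G_i$
that is not part of an edge of $G_{i+1}$. The strands partition the edges of
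$G$, and every edge of every $G_i$ stands for a subpath of a strand. A vertex
of $G_i$ that lies inside an edge of $G_{i+1}$ is absent from all later levels.
So a vertex is an inner vertex of at most one strand, and a vertex of $G_L$ is
an inner vertex of none.

\subsubsection{Analysis}
\begin{lemma}\label{lem:chain}
Suppose that at most $p$ vertices are pinned at any time. The chain has size
$(|G|+p+1)\tau^{O(1)}$, and the following hold.
\begin{enumerate}
\item[(a)] An update takes $\tau^{O(1)}$ time and causes $\tau^{O(1)}$ splits
and joins of strands, both amortised and independent of $p$.
\item[(b)] The top graph has $(p+1)\tau^{O(1)}$ edges. For pinned $u$ and $v$,
we have $d_G(u,v)\le d_{G_L}(u,v)\le(1+\delta)d_G(u,v)$.
\item[(c)] Any two vertices $u,v$ in one component of $G$ are joined by a walk
of length at most $(1+\delta)d_G(u,v)$ that consists of $(p+1)\tau^{O(1)}$
subpaths of strands.
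\end{enumerate}
\end{lemma}

\begin{proof}
A phase of length $f$ marks $O(f)$ vertices, each in at most six pieces. The
next phase has length $O(f)$. Including the rebuilding, an update to $G_i$
therefore causes $O(q_1)$ updates to $G_{i+1}$ and takes $r^{O(1)}$ time,
amortised. Over all levels this gives $O(q_1)^L r^{O(1)}=\tau^{O(1)}$. Creating
or destroying an edge of $G_{i+1}$ joins or splits strands at no more than $r$
vertices. This proves~(a).

During a phase, $m=O(|G_i|+p+1)$. This gives the size bound. By the choice of
$r$, it also gives $|G_{i+1}|\le|G_i|/\tau+O(q_1(p+1))$, and hence
$|G_L|=O(q_1(p+1))$. A path in $G_i$ between marked vertices splits at its
marked vertices into newly inserted edges and paths within single pieces. By
Lemma~\ref{lem:piece}, with $F$ the deleted edges of the piece, distances
between marked vertices grow by a factor of at most $1+\delta'$ from $G_i$ to
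$G_{i+1}$. Since $(1+\delta')^L\le1+\delta$, we obtain~(b).

For (c), take a shortest simple path in $G_i$. If it has no marked vertex, it
lies in one piece and has at most $r$ edges. Otherwise the same is true of its
portions before the first and after the last marked vertex. We keep these
portions and treat the middle recursively in $G_{i+1}$. The resulting walk
consists of at most $2rL+|G_L|$ edges of the graphs $G_i$.
\end{proof}

\section{Cutting a plane graph along chords}\label{sec:chords}
Let $C$ be a square of side $\ell$, and let $G$ be a dynamic plane graph of
maximum degree $3$. Some vertices of degree one are \emph{terminals}. These are
the \emph{ports}, which have distinct positions on $\partial C$, and at most
two \emph{query vertices}. We require that $G$ can be drawn in $C$ so that it
meets $\partial C$ exactly at its ports. At a port, the cyclic order also
records where the outside of $C$ lies. The drawing is topological, and it need
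not reflect the edge lengths.

We also have a dynamic set of disjoint \emph{chords}. A chord is a segment that
joins two different sides of $C$ and avoids its corners and ports. The chords
may cross the drawing of $G$ arbitrarily. They divide $C$ into convex
\emph{parts}. A part is bounded by at most four chords, because each of them
cuts off a different corner. A port belongs to the part that contains it, and
each query vertex is assigned to some part.

An \emph{operation} is an update to $G$, the insertion or deletion of a
terminal or chord, or a request to \emph{touch} a part. Operations arrive in
batches, and a batch inserts at most one chord. At the end of each batch, the
requirements above and the following condition must hold, with an absolute
constant $c_2$.
\begin{itemize}
\item[$(\ast)$] Let a chord bound a part $Q$. Move from its two ends along
$\partial C$ into $Q$. The first ports $a$ and $b$ that we meet are distinct,
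they belong to $Q$, and $d_G(a,b)\le c_2\ell$.
\end{itemize}
Our aim is to maintain a separate plane graph for each part.

\subsection{Slitting the strands is not expensive}
We maintain a chain of $G$ with at most eight pinned vertices. Let
$h=\tau^{O(1)}$ be the bound in Lemma~\ref{lem:chain}(c), and put
$\mu=\delta\ell/(2h)$. We divide every strand into subpaths, called
\emph{blocks}, subject to two rules. A block is a single edge or has length at
most $\mu$. Two consecutive blocks of a strand have total length greater than
$\mu$. Thus a strand of length $\lambda$ has at most $2\lambda/\mu+1$ blocks.

The \emph{slit graph} $\slit$ is obtained by slicing $G$ open along every
block, while keeping the two ends of the block closed. More precisely, each
edge is replaced by two copies of the same length, one for each of its sides.
Each inner vertex of a block is replaced by two copies, one on each side of the
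block. If this vertex has a third edge, both copies of that edge attach on the
side where it lies. Every block now bounds a new face, its \emph{lens}. The
graph $\slit$ is drawn in $C$, has maximum degree at most $6$, and has one copy
of each terminal.

\begin{lemma}\label{lem:slit}
\begin{enumerate}
\item[(a)] An update to $G$ takes $\tau^{O(1)}$ time and causes $\tau^{O(1)}$
updates to $\slit$, amortised.
\item[(b)] For terminals $u$ and $v$, we have
$d_G(u,v)\le d_{\slit}(u,v)\le(1+\delta)d_G(u,v)+\delta\ell$.
\item[(c)] Let $a\ne b$ be pinned ports with $d_G(a,b)\le c_2\ell$. In
$\tau^{O(1)}$ time we can find a set of $\tau^{O(1)}$ edges of $\slit$ that
contains all edges at $a$ and $b$, and that meets every path between ports on
different arcs of $\partial C\setminus\{a,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When a strand is split, we split at most one block, and we merge each of
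the two new end blocks with its neighbour if their total length is at most
$\mu$. When two strands are joined, we do the same for the two blocks that
meet. This restores both rules. Splitting or merging blocks changes $\slit$ at
a single vertex. It takes $O(\log N)$ time if blocks are stored in balanced
trees with sums of lengths and lazy reversal. Now apply
Lemma~\ref{lem:chain}(a).

(b) Every walk in $\slit$ projects to a walk in $G$ of the same length.
Conversely, take the walk of Lemma~\ref{lem:chain}(c). Each of its at most $h$
subpaths has a copy in $\slit$, along one side of its strand. Two consecutive
copies may end at different copies of a vertex. That vertex is then inside a
block of length at most $\mu$, and its two copies are joined around the lens by
a path of length at most $2\mu$. The total extra length is at most
$2h\mu=\delta\ell$.

(c) A shortest path from $a$ to $b$ in the top graph gives a simple path in $G$
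of length at most $2c_2\ell$ that consists of at most $|G_L|$ entire strands.
It has at most $|G_L|+4c_2\ell/\mu=\tau^{O(1)}$ blocks. Each end of these
blocks is a vertex of $G_L$, or lies between two blocks of the only strand that
passes through it. So it has just one copy in $\slit$. Draw a curve from $a$ to
$b$ through these vertices and through the lenses of the blocks. The curve
separates the two arcs, and it meets $\slit$ only in these vertices. We return
all edges incident to them.
\end{proof}

\subsection{Construction of the data structure}
We maintain a set $Z$ of edges of $\slit$. The \emph{territory} $X_Q$ of a part
$Q$ is the union of the components of $\slit-Z$ that contain a port of $Q$.
Between batches, different territories are disjoint. A component without ports
belongs to no territory. The \emph{load} of $Q$ is the number of half-edges of
$Z$ at vertices of $X_Q$. We keep all loads at most a threshold
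$B=\tau^{O(1)}$, which is fixed below. We also maintain a second chain, on
$\slit$, with at most $B+2$ pinned vertices.

\begin{algorithm}[tbh]
\caption{Process a batch of operations}\label{alg:batch}
Every edge that is inserted into $\slit$, in any step, is put into $Z$. A part
$Q$ becomes \emph{dirty} if it is created or touched, if its terminals change,
or if an edge with an end in $X_Q$ is inserted into or deleted from $\slit$ or
$Z$.
\begin{enumerate}
\item Apply the operations, and update $\slit$.
\item If a chord was inserted, call \textsc{Isolate} on one of the two new
parts.
\item While some part $Q$ has load greater than $B$, call
\textsc{Isolate}$(Q)$.
\item Call \textsc{Refresh} on every dirty part, which makes it clean.
\end{enumerate}
\textsc{Isolate}$(Q)$:
\begin{enumerate}
\item[(i)] For each chord that bounds $Q$, pin the two ports from $(\ast)$ in
the chain of $G$. Then let $Y$ be the union of the edge sets that
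Lemma~\ref{lem:slit}(c) gives for these pairs.
\item[(ii)] Add $Y$ to $Z$. While an edge of $Z\setminus Y$ has an end in the
current territory $X_Q$, remove it from $Z$.
\item[(iii)] Unpin the ports.
\end{enumerate}
\textsc{Refresh}$(Q)$:
\begin{enumerate}
\item[(i)] Let $Z_Q$ be the edges of $Z$ with an end in $X_Q$. In the second
chain only, delete $Z_Q$, and pin the ends of these edges and the query
vertices of $Q$ that lie outside $X_Q$.
\item[(ii)] Make a private copy of the components of its top graph that contain
pinned vertices. Let $O_Q$ consist of $X_Q$, the edges $Z_Q$ and this copy,
where each pinned vertex is represented by its copy.
\item[(iii)] Unpin the vertices, and reinsert $Z_Q$ into the second chain.
\end{enumerate}
\end{algorithm}

The output of Algorithm~\ref{alg:batch} is the graph $O$ that consists of
$\slit-Z$ and, for each part $Q$, the edges $Z_Q$ and the private copy made at
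its last refresh. So $O$ is the disjoint union of the graphs $O_Q$ and of the
components that belong to no territory. We keep the latter in $O$ so that a
large subgraph can change its owner without any update to its edges.

\subsubsection{Analysis}
\begin{lemma}\label{lem:parts}
An operation takes $\tau^{O(1)}$ time and causes $\tau^{O(1)}$ updates to $O$,
amortised. With $k$ parts, $|O|\le2|G|+k\tau^{O(1)}$, and the data structure
has size $(|G|+k)\tau^{O(1)}$. The graph $O$ has maximum degree at most $6$ and
can be drawn in $C$ with its ports in place.

Moreover, let $G'$ be the graph $G$ at the last refresh of a part $Q$. Since
then, $Q$ and its terminals have not changed and $Q$ has not been touched. For
all terminals $u,v$ of $Q$,
\[
 d_{G'}(u,v)\le d_{O_Q}(u,v)\le(1+\delta)^2\bigl(d_{G'}(u,v)+\delta\ell\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Territories.} Outside Step~(ii) of \textsc{Isolate}, components of
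$\slit-Z$ never merge, because new edges are put into $Z$. So only the
insertion of a chord can make two territories overlap. Consider a call
\textsc{Isolate}$(Q)$. Every port outside $Q$ lies beyond a chord that bounds
$Q$. By Lemma~\ref{lem:slit}(c), the set $Y$ separates it from all ports of
$Q$. Thus $X_Q$ is disjoint from the other territories once $Y$ has been added,
and it stays so while edges outside $Y$ leave $Z$. No other territory grows
during the call. At the end of Step~(ii), all half-edges of $Z$ at $X_Q$ belong
to $Y$.

\emph{Number of calls.} Suppose that there have been $x$ operations and $I$
calls of \textsc{Isolate} so far. By Lemma~\ref{lem:slit}, there is a bound
$\tau_1=\tau^{O(1)}$, independent of $B$, such that $\slit$ has undergone at
most $\tau_1(x+I)$ updates, and $|Y|\le\tau_1$ in every call. Give a token to
both half-edges of an edge when it is inserted into $\slit$, and to both
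half-edges of every edge of $Y$ in Step~(ii). A call made in Step~3 begins by
taking a token from every half-edge of $Z$ at $X_Q$. By the previous paragraph,
between calls every half-edge of $Z$ at a territory holds a token. So each of
the at least $I-x$ calls made in Step~3 takes more than $B$ tokens, and
\[
  B(I-x)\le 2\tau_1(x+I)+2\tau_1I\le4\tau_1(x+I).
\]
We set $B=8\tau_1$ and obtain $I\le3x$. In particular, Step~3 terminates.

\emph{Time and size.} It follows that $\slit$ and $Z$ change $x\tau^{O(1)}$
times in total, and each change makes $O(1)$ parts dirty. By
Lemma~\ref{lem:chain}, a refresh takes $\tau^{O(1)}$ amortised time and
produces a private copy of size $\tau^{O(1)}$. It does not change $\slit$ or
$Z$.

For the bookkeeping, we store $\slit-Z$ in the dynamic connectivity structure
of Holm, de Lichtenberg and Thorup~\cite{HLT01}, which maintains a spanning
forest in $O(\log^2N)$ amortised time per update. Euler-tour trees on this
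forest let us find a port of a component, and count or list its half-edges of
$Z$. Each component with a port registers its count at one of its ports, in a
search tree ordered along $\partial C$. The ports of a part form at most four
intervals in this order. We locate a point among the parts by keeping the
chords between each pair of sides in sorted order. Hence we can find the owner
of a vertex, the load of a part, and each half-edge of $Z$ at a territory in
polylogarithmic time. This proves the bounds on time and size.

\emph{Distances and drawing.} As long as $Q$ stays clean, $X_Q$ and its
incident edges do not change, so $O_Q$ does not change. It is therefore enough
to consider the moment of the refresh. After $Z_Q$ is deleted, no edge leaves
$X_Q$, so the copied components represent paths outside $X_Q$. Hence a
subdivision of $O_Q$ is a subgraph of $\slit$. A path in $\slit$ between
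terminals of $Q$ consists of edges with an end in $X_Q$, which are all in
$O_Q$, and of subpaths outside $X_Q$ between pinned vertices. By
Lemma~\ref{lem:chain}(b),
$d_{\slit}(u,v)\le d_{O_Q}(u,v)\le(1+\delta)d_{\slit}(u,v)$, and
Lemma~\ref{lem:slit}(b) gives the stated inequalities.

Finally, $O_Q$ inherits a drawing in $C$. An orientation-preserving
homeomorphism from $C$ to the closure of $Q$ that fixes the ports of $Q$ moves
this drawing into $Q$. We do this for every part, and we draw the components
without an owner in small free disks.
\end{proof}

\section{Shortest path amidst dynamic obstacles}\label{sec:obstacles}
We now solve Problem~\ref{prob:main}. By enlarging $U$ to $(U/\e)^{O(1)}$, we
may assume that $U$ is large and that $\e\ge U^{-c_0}$ for a small constant
$c_0>0$. Let $\delta=\Theta(\e/\log U)$, with a small constant, be the
reciprocal of an integer. We use Sections~\ref{sec:graph} and~\ref{sec:chords}
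with $N=U^3$ and $\log W=O(\log^2U)$, and we set
\[
  K=2^{\lceil\sqrt{\log U\log\tau}\rceil},\qquad \ell_j=\delta K^j .
\]
Then $1/\delta\le\tau\le K$, and by the choice of $c_0$ we can make $K$ smaller
than any fixed positive power of $U$. Let $J$ be the least integer with
$\ell_{J-1}\ge U+3$. We have $J=O(\log U/\log K)$, and so $\tau^J=K^{O(1)}$.

\subsection{Construction of the data structure}
Choose $\xi$ uniformly at random from
$\{0,\ell_0,2\ell_0,\dots,\ell_{J-1}-\ell_0\}^2$. The \emph{root cell} has
level $J$. It is the square of side $\ell_J$ with lower left corner
$\omega-(1,1)-\xi$, where $\omega=(\delta^2/(4U),\,\delta^2/(4U)^2)$. It
contains $[-1/2,U+1/2]^2$. A cell of level $j\ge1$ consists of $K^2$ cells of
level $j-1$, its children. The lines through the sides of the cells of level
$j$ are the \emph{$j$-lines}. The \emph{sample points} of a cell of level $j$
divide each of its sides into segments of length $\delta\ell_j$, and they
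include its corners.

All sample points lie in $\omega+\delta^2\mathbb Z^2$. For integers $a,b$ with
$|a|,|b|\le U$, not both zero, we have $0<|(a,b)\cdot\omega|<\delta^2$. Hence
no grid point lies on the boundary of a cell, and no line through two grid
points contains a sample point.

During a query, $s$ and $t$ are stored as \emph{query points}. A cell is
\emph{occupied} if it is the root, or if it contains a query point or an
endpoint of a segment. We store the root and all children of occupied cells.
For a stored cell $C$, let $S(C)$ be the set of segments with an endpoint in
$C$. Let $S^+(C)$ be the same set for the parent of $C$, with $S^+(C)=S$ at the
root.

The \emph{chords} of $C$ are its non-empty intersections with the segments of
$S^+(C)\setminus S(C)$. A chord meets no other segment, because segments meet
only in common endpoints. The sample points and the segments of $S^+(C)$ divide
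$\partial C$ into \emph{intervals}, and the \emph{ports} of $C$ are the
midpoints of these intervals. Two adjacent children of a cell have the same
ports on their common side. The \emph{terminals} of $C$ are its ports and the
query points in it, and each belongs to the part that contains it.

Every stored cell has a graph $G(C)$, defined by Algorithm~\ref{alg:cell}. We
apply Lemma~\ref{lem:parts} to $G(C)$ and the chords of $C$, and we call the
output $O(C)$. We also keep a separate chain of $G(C)$ for queries.

\begin{algorithm}[tbh]
\caption{Construct the graph $G(C)$ of a cell}\label{alg:cell}
\begin{enumerate}
\item Subdivide $\partial C$ at the sample points and ports of $C$, and at the
ports of its stored children. Remove the edges that meet $S(C)$. The remaining
edges, with their Euclidean lengths, form the \emph{frame}.
\item If $C$ is not occupied, add all segments between sample points that are
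not on a common side, and put a vertex at every crossing.
\item If $C$ has level $0$ and contains a query point, join that point to a
corner by a segment.
\item If the children of $C$ are stored, add $O(C')$ for every child $C'$. Use
edges of length $0$ to join coinciding ports of adjacent children, and to join
the children's ports on $\partial C$ to the frame.
\item For each terminal of $C$, attach a new vertex of degree one by an edge of
length $0$ to the vertex that represents it. Replace every vertex of degree
greater than $3$ by a path of edges of length $0$, respecting the cyclic order.
\end{enumerate}
\end{algorithm}

By Lemma~\ref{lem:parts} for the children, $G(C)$ can be drawn in $C$ with its
ports in place, if we draw the frame slightly inside $C$. We verify
condition~$(\ast)$ in Lemma~\ref{lem:quality}.

To insert or delete a segment or a query point, we visit the cells that contain
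its endpoints, or the point itself, together with their children. We work from
level $0$ upwards, and we create or discard children when a cell becomes or
ceases to be occupied. Each visited cell receives one batch, with the changes
to its terminals, its chords and $G(C)$. If the segment enters or leaves
$S(C)$, then it meets exactly one part of $C$, and we touch that part. No other
cell is affected.

\subsubsection{Analysis}
Each level has $O(n)$ occupied cells, and their sets $S(C)$ have total size at
most $2n$. So the stored cells of a level have $nK^{O(1)}$ ports and parts in
total. Step~2 creates $\delta^{-O(1)}$ edges per cell. If $A_j$ is the total
size of the graphs $G(C)$ of level $j$, then Lemma~\ref{lem:parts} gives
$A_j\le O(A_{j-1})+nK^{O(1)}$. Hence $A_j\le2^{O(J)}nK^{O(1)}=nK^{O(1)}$, and
the whole data structure has size $nK^{O(1)}$.

The segments form a plane graph on the grid points, so we may assume that
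$n=O(U^2)$. By induction on the level, all graphs, including the slit graphs,
therefore have at most $N=U^3$ edges. The points used in Steps~1--3 have
rational coordinates with $O(\log U)$ bits, so the positive lengths created
there lie between $U^{-O(1)}$ and $U^{O(1)}$. An edge of $O(C)$ stands for a
path of at most $N$ edges. After scaling we may thus take $W=U^{O(J)}$, as
assumed.

Consider a sequence of $m$ insertions and deletions, and let $x_j$ be the total
number of operations received by the cells of level $j$. One insertion or
deletion visits $O(K^2)$ cells per level. Apart from the changes passed on by
their children, these cells receive $\delta^{-O(1)}$ operations each. Here we
charge the removal of a discarded graph to its construction. By
Lemma~\ref{lem:parts}, $x_j\le\tau^{O(1)}x_{j-1}+mK^{O(1)}$. The total time is
$m\tau^{O(J)}K^{O(1)}=mK^{O(1)}$.

\begin{lemma}\label{lem:time}
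For every choice of $\xi$, the data structure has size $nK^{O(1)}$, and
inserting or deleting a segment or a query point takes $K^{O(1)}$ amortised
time.
\end{lemma}

\subsection{The quality of the path}
Let $d_C(u,v)$ be the infimum of the lengths of the paths in $C$ that avoid
$S(C)$. For a part $Q$ of $C$, define $d_Q$ in the same way with paths in $Q$.
A part does not include its chords, so these paths avoid all of $S^+(C)$.

\begin{observation}\label{obs:convex}
If $u,v\in Q$ lie on no segment of $S(C)$, then $d_Q(u,v)=d_C(u,v)$.
\end{observation}

\begin{proof}
Take a path from $u$ to $v$ in $C$ that avoids $S(C)$. For each chord that
bounds $Q$, replace the portion between the first and last contact with the
chord by a piece of the chord. The new path is no longer, avoids $S(C)$, and
lies in the closure of $Q$. An arbitrarily small perturbation moves it into
$Q$.
\end{proof}

Call a polygonal path \emph{generic} if it avoids the corners of all cells and,
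apart from its ends, meets the $0$-lines only in proper crossings. The
$i$-lines cut a generic path $\gamma$ into \emph{$i$-visits}. We charge
$10\delta\ell_i$ for each $i$-visit, whether or not its cell is stored. We
charge a further $10\ell_0$ for each $0$-visit to a cell that contains a grid
point. Let $\cost{\gamma}{j}$ be the length $|\gamma|$ plus the charges of
levels $0,\dots,j$.

A \emph{traversal} of $C$ is a generic path in $C$ that avoids $S(C)$, meets
$\partial C$ at most in its ends, and whose ends lie on $\partial C$ or are
query points. For an end $x\in\partial C$, let $\hat x$ be any port of $C$
whose closed interval contains $x$. For a query point $x$, let $\hat x=x$.

\begin{lemma}\label{lem:quality}
After every insertion or deletion, the following hold for each stored cell $C$
of level $j$, each part $Q$ of $C$, and each traversal $\gamma$ of $C$ from $x$
to $y\neq x$.
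\begin{enumerate}
\item[(a)] $d_{G(C)}(u,v)\ge d_C(u,v)$ for all terminals $u,v$ of $C$.
\item[(b)] $d_{G(C)}(\hat x,\hat y)+\delta\ell_j\le
(1+\delta)^{2j}\cost{\gamma}{j}$. If $x$ and $y$ are query points, then
$d_{G(C)}(x,y)\le(1+\delta)^{2j}\cost{\gamma}{j-1}$.
\item[(c)] Condition $(\ast)$ holds for $G(C)$.
\item[(d)] $d_{O_Q}(u,v)\ge d_Q(u,v)$ for all terminals $u,v$ of $Q$. If
$\gamma$ lies in $Q$, then
$d_{O_Q}(\hat x,\hat y)\le(1+\delta)^{2j+2}\cost{\gamma}{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, for all times at once.

(a) The edges created in Steps~1--3 are segments in $C$ that avoid $S(C)$. For
Step~3, note that a cell of level $0$ contains at most one grid point, so
$S(C)$ is empty. The edges added in Steps~4 and~5 join representatives of the
same point. Every other portion of a path in $G(C)$ runs between two terminals
of a part $Q'$ of a child, within $O_{Q'}$. By (d) for the child, its length is
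at least their distance $d_{Q'}$, and $d_{Q'}\ge d_C$.

(b) If $C$ is not occupied, go from $\hat x$ to a sample point within distance
$\delta\ell_j$ of both $\hat x$ and $x$, then straight to such a sample point
for $y$, and then to $\hat y$. This has length at most
$|\gamma|+4\delta\ell_j$. If $C$ is occupied and $j=0$, then all segments of
$S(C)$ run from one grid point to the outside of $C$. The path $\gamma$ stays
in one of the wedges between them, and the frame is connected within that
wedge. So $d_{G(C)}(\hat x,\hat y)\le6\ell_0$, also when one end is a query
point. In both cases the charges cover the excess.

Otherwise the children of $C$ are stored. Each $(j-1)$-visit of $\gamma$ is a
traversal of a child. It lies in a single part of that child, since it avoids
$S(C)$. We apply (d) to every visit, choosing the same port on both sides of
each crossing. The resulting paths join up, and their total length is at most
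$(1+\delta)^{2j}\cost{\gamma}{j-1}$. If $x\in\partial C$, then the intervals of
$\hat x$ and of the port chosen in the child both reach $x$ without meeting
$S(C)$. The frame therefore joins these two ports by a path of length at most
$\delta\ell_j$. The same holds for $y$. Both claims follow, since two distinct
query points can share only a cell of this last kind.

(c) A chord $\gamma$ is a traversal of length at most $\sqrt2\,\ell_j$, and it
has at most $3\ell_j/\ell_i$ visits of level $i$. Since $\delta J\le1$, we get
$(1+\delta)^{2j}\cost{\gamma}{j}=O(\ell_j)$. The ports in $(\ast)$ are the
midpoints of the intervals of $Q$ at the two ends of the chord. They lie on
different sides of $C$, and (b) applies to them.

(d) By (c), Lemma~\ref{lem:parts} applies to $C$. At the last refresh of $Q$,
the two inequalities followed from that lemma, from (a) and (b), and from
Observation~\ref{obs:convex}. Since then $O_Q$, the region $Q$ and its
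terminals have not changed. The obstacles in $Q$ have not changed either, as
$Q$ has not been touched. So $d_Q$ and the set of traversals in $Q$ are the
same as they were then, and the inequalities still hold.
\end{proof}

\subsection{Finding the distance amidst dynamic obstacles}
We answer a query with $s\ne t$ by Algorithm~\ref{alg:query}.

\begin{algorithm}[tbh]
\caption{Query the distance from $s$ to $t$}\label{alg:query}
\begin{enumerate}
\item Insert $s$ and $t$ as query points.
\item Descend from the root through the cells that contain $s$, for as long as
$s$ and $t$ lie in the same part of the current cell $C$. In each such cell,
pin $s$ and $t$ in the query chain of $G(C)$, record their distance in the top
graph, and unpin them.
\item Delete the query points, and return the smallest recorded value.
\end{enumerate}
\end{algorithm}

\subsubsection{Analysis}
By Lemmas~\ref{lem:chain} and~\ref{lem:time}, a query takes $K^{O(1)}$
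amortised time. To bound the error, we count crossings with the shifted lines
as in Arora's approximation scheme~\cite{Aro98}.

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns at least $d(s,t)$. If $S$, $s$ and $t$ do not
depend on $\xi$, it returns at most $(1+\e)d(s,t)$ with probability at least
$1/2$.
\end{lemma}

\begin{proof}
The value recorded in a cell $C$ is at least $d_C(s,t)$ by
Lemma~\ref{lem:quality}(a). The points $s$ and $t$ share a part $Q$ of $C$, so
$d_C(s,t)=d_Q(s,t)$ by Observation~\ref{obs:convex}. This is at least their
distance $d_{C'}(s,t)$ in the parent $C'$. They also share a part in every
ancestor, so we can repeat this step up to the root. Hence the value is at
least $d(s,t)$.

Let $d=d(s,t)$ be finite. It is the length of a taut polygonal path, which may
touch the obstacles and which bends only at grid points. Distinct grid points
are at distance at least $1$, so this path passes through $O(d)$ of them. We
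push it off the obstacles, using $O(1)$ segments near each of these points.
This gives a generic path $\gamma$ in $[-1/2,U+1/2]^2$ that avoids $S$, has
$O(d)$ segments, and has length at most $(1+\delta)d$. Within this square the
$0$-lines do not depend on $\xi$, so we can choose $\gamma$ independently of
$\xi$.

Let $\chi_i$ be the number of crossings of $\gamma$ with $i$-lines. A segment
of length $\lambda$ crosses at most $2\lambda/\ell_0+2$ of the $0$-lines, and
it meets $O(\lambda+1)$ cells of level $0$ that contain a grid point. So
$\chi_0=O(d/\ell_0)$, and the further charges for such cells add up to
$O(\ell_0d)=O(\delta d)$. For $i<J$, a given $0$-line is an $i$-line with
probability $\ell_0/\ell_i$. Hence the expectation of $\chi_i$ is
$O(d/\ell_i)$. By Markov's inequality, with probability at least $1/2$,
\[
  \sum_{i<J}\ell_i\chi_i=O(Jd).
\]

Let $C$ be the smallest cell that contains $\gamma$, and let $j\ge1$ be its
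level. Since $\gamma$ avoids $S$, the points $s$ and $t$ share a part of $C$
and of each of its ancestors. So the algorithm records a value in $C$. For
$i<j$ we have $\chi_i\ge1$, and $\gamma$ has $\chi_i+1\le2\chi_i$ visits of
level $i$. In the event above, therefore,
$\cost{\gamma}{j-1}\le(1+O(\delta J))d$. By Lemma~\ref{lem:quality}(b) and
Lemma~\ref{lem:chain}(b), the recorded value is at most
$(1+\delta)^{2J+1}(1+O(\delta J))d\le(1+\e)d$.
\end{proof}

We keep $\lceil c\log U\rceil$ copies of the data structure with independent
shifts, and return the smallest answer. It exceeds $(1+\e)d(s,t)$ with
probability at most $U^{-c}$. Finally, $\log q=O(\log(\Lambda/\e))$, so
$\log\tau=O(\Lambda^{1/2}\log^{1/2}(\Lambda/\e))$ and
$\log K=O(\Lambda^{3/4}\log^{1/4}(\Lambda/\e))$. Lemmas~\ref{lem:time}
and~\ref{lem:query} now give our main result.

\mainTheorem*

\section{Shortest path amidst dynamic $0$-regions}\label{sec:zero}
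Observation~\ref{obs:convex} says that a long obstacle does not change the
distances on either side of it. A long $0$-region does change them, and two
such regions can test whether a thin strip is empty.

\zeroTheorem*

\begin{proof}
Let all input coordinates be integers in $[0,M]$, where $M=n^{O(1)}$. We remove
duplicate points and deal with vertical lines by sorting. Every other line has
slope at most $M$ in absolute value, and its vertical distance from an input
point is $0$ or at least $1/M$. Put $h=1/(4M)$ and
$\eta=h/(4\lceil\alpha\rceil M)$. For each input point, insert the vertical
segment of length $2(h-\eta)$ centred at it. These segments are disjoint.

For each line, take a segment on it that spans the range $0\le x\le M$ and
whose endpoints have integer coordinates of magnitude $O(M^2)$. Insert its two
translates by $(0,h)$ and $(0,-h)$, query the distance between an endpoint of
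one and an endpoint of the other, and delete them again.

The vertical segment of a point on the line lies strictly between the
translates. The vertical segment of any other point has vertical distance at
least $3h$ from the line. So the $0$-regions are always disjoint. If the line
contains an input point, the weighted distance is at most $2\eta$. Otherwise
every path crosses the open strip between the lines through the two translates.
This strip meets no $0$-region, and its width is at least
$2h/\sqrt{1+M^2}\ge h/M>2\alpha\eta$. An $\alpha$-approximation distinguishes
the two cases. We use $O(n)$ operations, and after scaling by $1/\eta$ and
translating, all coordinates are non-negative integers bounded by $n^{O(1)}$.
\end{proof}

\end{document}
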